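\documentclass[11pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools, stmaryrd}

\newcommand*{\id}{\mathsf{id}}
\newcommand*{\aut}{\mathcal{A}}
\newcommand*{\can}{\mathcal{C}}
\newcommand*{\lang}{\mathcal{L}}
\newcommand*{\stlang}[1]{\llbracket #1 \rrbracket}
\newcommand*{\atoms}{\mathbb{A}}
\DeclareMathOperator{\Perm}{\mathsf{Perm}}
\DeclareMathOperator{\orb}{\mathsf{orb}}
\DeclareMathOperator{\Der}{\mathsf{Der}}
\DeclareMathOperator{\JI}{\mathsf{JI}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof of the Characterisation\\ of Residual Nominal Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

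\begin{document}
\maketitle

\begin{abstract}
Why does a language accepted by a residual nominal automaton have a canonical such automaton?
Moerman and Sammartino answered this with a characterisation theorem: a language is residual exactly when its join-irreducible derivatives form finitely many orbits and generate all derivatives.
Their proof passes through a theory of nominal join-semilattices.
We replace that theory by one paragraph, which shows that a generating set of derivatives with the fewest orbits \emph{is} the set of join-irreducibles.
The argument uses a single property of the atoms, and for oligomorphic symmetries this property turns out to be necessary.
In particular the theorem fails for ordered atoms, which settles a question of Moerman and Sammartino.
\end{abstract}

\noindent\textbf{Keywords:} nominal automata, residuality, derivatives, join-irreducibles, data symmetries.

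\section{Introduction}

Automata over infinite alphabets describe systems that store and compare data values.
Two standard models are register automata~\cite{KF94} and \emph{nominal automata}~\cite{BKL14}.
The latter are defined like finite automata, except that the states need only be finite up to renaming of data.

An automaton is \emph{residual} if the language of every state is a derivative of the language of the whole automaton.
Denis, Lemay and Terlutte~\cite{DLT02} showed that each regular language has a canonical residual automaton.
Its states are the \emph{join-irreducible} derivatives, those which are not unions of smaller ones.
This automaton is the target of the learning algorithm $\mathsf{NL}^\star$~\cite{BHKL09}.

Over an infinite alphabet, a nondeterministic automaton may have no residual equivalent.
The main theorem of Moerman and Sammartino~\cite[Theorem~4.10]{MS22} says exactly when one exists.
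Its central step starts from \emph{some} orbit-finite set $J$ of derivatives that generates all derivatives by unions, and concludes that the join-irreducibles form such a set too.
In~\cite{MS22} this takes four stages.
First, the orbits of a nominal poset are ordered to produce minimal elements (Lemma~2.3 there).
Second, this is extended to finitely supported subsets, using that an orbit-finite set stays orbit-finite when finitely many atoms are fixed.
Third, a separation argument shows that $J$ is generated by its own join-irreducibles (Lemma~4.6).
Fourth, these are identified with the join-irreducibles of the set of all derivatives (Lemma~4.8).

All four stages can be avoided by choosing $J$ with as few orbits as possible.
If a member $x$ of $J$ were a union of smaller members, none of them could be a renaming of $x$, because a finite permutation has finite order.
The whole orbit of $x$ could then be deleted from $J$.

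The observation about finite order is taken from~\cite[Lemma~2.3(1)]{MS22}, and we reprove it in one line.
Deleting redundant generators one at a time is a familiar technique for finite automata~\cite{DLT02, HMSS19}.
What we add is that deleting them an orbit at a time proves the entire central step.
The translations between automata and generating sets are the usual ones~\cite{DLT02, MS22}, and we include them to keep the proof complete.

The paper makes two contributions:
\begin{itemize}
\item Section~\ref{sec:canonical}: We prove the characterisation theorem directly from the definitions (Theorem~\ref{thm:main}), and deduce that the resulting automaton is canonical.
\item Section~\ref{sec:symmetries}: We show that the one fact about atoms left in the proof cannot be removed.
It describes exactly the oligomorphic symmetries for which the theorem is true (Theorem~\ref{thm:symmetries}).
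This answers a question from~\cite[Section~7.2]{MS22}, and is not needed for Section~\ref{sec:canonical}.
\end{itemize}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Nominal Sets}

We need only the basic vocabulary of nominal sets~\cite{Pit13}.
Fix a countably infinite set $\atoms$ of \emph{atoms}.
The group $\Perm(\atoms)$ consists of the bijections of $\atoms$ that move finitely many atoms.
Each $\pi \in \Perm(\atoms)$ therefore has finite order: $\pi^k = \id$ for some $k \geq 1$.

Suppose that $\Perm(\atoms)$ acts on a set $X$.
A set $A \subseteq \atoms$ \emph{supports} $x \in X$ if every permutation fixing each atom of $A$ also fixes $x$.
The set $X$ is \emph{nominal} if each element has a finite support.
The \emph{orbit} of $x$ is $\orb(x) \coloneqq \{ \pi x \mid \pi \in \Perm(\atoms) \}$, and a finite union of orbits is called \emph{orbit-finite}.

Permutations act on tuples and words componentwise and on subsets elementwise.
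The action on subsets preserves unions and strict inclusions.
A subset is \emph{equivariant} if it is fixed by all permutations, that is, if it is a union of orbits.

\subsection{Nominal Automata}

Fix an orbit-finite nominal set $\Sigma$ as the alphabet.

\begin{definition}
A \emph{nominal automaton} $\aut = (\Sigma, Q, I, F, \delta)$ has an orbit-finite nominal set $Q$ of states, equivariant sets $I, F \subseteq Q$ of initial and final states, and an equivariant set $\delta \subseteq Q \times \Sigma \times Q$ of transitions.
\end{definition}

Runs are defined as for nondeterministic finite automata.
We write $\stlang{q}$ for the set of words accepted from $q$, and $\delta(I, w)$ for the set of states reached from $I$ by reading $w$.
The automaton accepts the language $\bigcup_{q \in I} \stlang{q}$.
Permutations send accepting runs to accepting runs, so $\stlang{\pi q} = \pi \stlang{q}$ and the accepted language is equivariant.
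From now on, $\lang \subseteq \Sigma^*$ denotes an equivariant language.

\begin{definition}
For $x \subseteq \Sigma^*$ and $w \in \Sigma^*$, put $w^{-1} x \coloneqq \{ v \mid wv \in x \}$.
The \emph{derivatives} of $\lang$ are the members of
\[ \Der(\lang) \coloneqq \{ w^{-1}\lang \mid w \in \Sigma^* \} . \]
An automaton accepting $\lang$ is \emph{residual} if $\stlang{q} \in \Der(\lang)$ for all states $q$.
\end{definition}

We have $\pi(w^{-1}x) = (\pi w)^{-1}(\pi x)$.
Hence $\Der(\lang)$ is equivariant, and $w^{-1}\lang$ is supported by any finite support of $w$.

\section{Canonical Residual Automata}
\label{sec:canonical}

We first recall the two notions that occur in the theorem.
We then prove the theorem and describe the automaton it produces.

\subsection{Generators and Join-Irreducibles}

\begin{definition}[{\cite[Section~4.1]{MS22}}]
\label{def:gen}
An equivariant set $J \subseteq \Der(\lang)$ \emph{generates} $\Der(\lang)$ if each derivative is the union of a finitely supported subset of $J$.
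A derivative $x$ is \emph{join-irreducible} if it belongs to every finitely supported subset of $\Der(\lang)$ whose union is $x$.
The join-irreducible derivatives form the set $\JI(\Der(\lang))$.
\end{definition}

Empty unions are allowed, so the empty language is never join-irreducible.

\begin{remark}
\label{rem:supports}
The words ``finitely supported'' can be omitted from both parts of Definition~\ref{def:gen}.
Indeed, if a derivative $x$ is any union of members of $J$, then
\begin{equation}
\label{eq:gen}
x = \bigcup \{ y \in J \mid y \subseteq x \} ,
\end{equation}
and if $x$ is any union of derivatives other than $x$, then $x = \bigcup \{ y \in \Der(\lang) \mid y \subsetneq x \}$.
A permutation that fixes $x$ fixes both of these families, so they are finitely supported.
We may thus work with ordinary unions throughout.
\end{remark}

\subsection{The Characterisation Theorem}

\begin{theorem}[{\cite[Theorem~4.10]{MS22}}]
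\label{thm:main}
For an equivariant language $\lang \subseteq \Sigma^*$, these conditions are equivalent:
\begin{enumerate}
\item Some residual automaton accepts $\lang$.
\item Some orbit-finite set $J \subseteq \Der(\lang)$ generates $\Der(\lang)$.
\item $\JI(\Der(\lang))$ is orbit-finite and generates $\Der(\lang)$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1 \Rightarrow 2)$
The state languages $\stlang{q}$ of a residual automaton are derivatives, and they form an orbit-finite set because $\stlang{\pi q} = \pi\stlang{q}$.
They generate $\Der(\lang)$, since
\begin{equation}
\label{eq:reach}
w^{-1}\lang = \bigcup \{ \stlang{q} \mid q \in \delta(I, w) \} .
\end{equation}

\medskip\noindent
$(2 \Rightarrow 3)$
Choose $J$ as in (2) with the fewest orbits.
We show that $J = \JI(\Der(\lang))$.
A join-irreducible derivative is a union of members of $J$, so it is one of them.
Conversely, suppose that $x \in J$ is a union of strictly smaller derivatives.
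Each of these is a union of members of $J$, so $x$ is a union of members $y \subsetneq x$ of $J$.
No such $y$ lies in $\orb(x)$, because $\pi x \subsetneq x$ and $\pi^k = \id$ would give
\begin{equation}
\label{eq:cycle}
x = \pi^k x \subsetneq \cdots \subsetneq \pi x \subsetneq x .
\end{equation}
So $x$ is a union of members of $J' \coloneqq J \setminus \orb(x)$, and as $J'$ is equivariant, so is every element of $\orb(x)$.
Hence $J'$ still generates $\Der(\lang)$ and has one orbit fewer, a contradiction.

\medskip\noindent
$(3 \Rightarrow 1)$
Let $Q \coloneqq \JI(\Der(\lang))$; we use only that $Q$ is an orbit-finite generating set.
Define an automaton $\can$ with states $Q$ by the equivariant sets
\[
I \coloneqq \{ q \mid q \subseteq \lang \}, \qquad
F \coloneqq \{ q \mid \epsilon \in q \}, \qquad
\delta \coloneqq \{ (p, a, q) \mid q \subseteq a^{-1}p \} .
\]
We show by induction on $v$ that $v \in \stlang{p} \iff v \in p$ for all $p \in Q$.
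For $v = \epsilon$ this is the definition of $F$.
For a word $av$, the induction hypothesis and then~\eqref{eq:gen}, applied to the derivative $a^{-1}p$, give
\[
av \in \stlang{p}
\iff v \in q \subseteq a^{-1}p \text{ for some } q \in Q
\iff v \in a^{-1}p
\iff av \in p .
\]
Thus $\stlang{p} = p$ for every state $p$.
So $\can$ accepts $\bigcup I$, which is $\lang$ by~\eqref{eq:gen}, and $\can$ is residual.
\end{proof}

The automaton $\can$ is the \emph{canonical} residual automaton of $\lang$.
It is minimal in states and maximal in transitions in the following sense (compare~\cite[Corollary~4.11]{MS22}).

\begin{corollary}
Let $\aut$ be a residual automaton accepting $\lang$.
\begin{enumerate}
\item $\aut$ has at least as many orbits of states as $\can$.
\item If it has equally many, and its states accept pairwise distinct languages, then up to isomorphism $\aut$ has the states and final states of $\can$, and subsets of its initial states and transitions.
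\item Enlarging the set of initial states or of transitions of $\can$ changes its language.
\end{enumerate}
\end{corollary}

\begin{proof}
\emph{Ad 1.}
By~\eqref{eq:reach}, every join-irreducible derivative is a state language of $\aut$.
The map $q \mapsto \stlang{q}$ sends orbits onto orbits, and the claim follows.

\emph{Ad 2.}
With equally many orbits, the image of this map is exactly $\JI(\Der(\lang))$.
So it is a bijection onto the states of $\can$ that commutes with permutations.
In $\aut$, a state $q$ is final iff $\epsilon \in \stlang{q}$, an initial state $q$ satisfies $\stlang{q} \subseteq \lang$, and a transition $(p,a,q)$ satisfies $\stlang{q} \subseteq a^{-1}\stlang{p}$.

\emph{Ad 3.}
A non-initial state of $\can$ accepts a word outside $\lang$.
If $(p,a,q)$ is not a transition of $\can$, choose $v \in q$ with $av \notin p$, and write $p = w^{-1}\lang$.
By~\eqref{eq:reach} and join-irreducibility, $p \in \delta(I,w)$.
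The new transition would make $\can$ accept $wav \notin \lang$.
\end{proof}

\begin{remark}
The same proof covers a language that is only supported by a finite set $A$.
One reads ``equivariant'' and ``orbit'' relative to the permutations that fix $A$ pointwise.
These still have finite order, and we never used that $\Sigma$ is orbit-finite.
\end{remark}

\section{Other Symmetries}
\label{sec:symmetries}

Following~\cite{BKL14}, we now replace $\Perm(\atoms)$ in all definitions by an arbitrary group $G$ of bijections of $\atoms$.
Moerman and Sammartino ask whether their theorem survives, and mention in particular the \emph{ordered atoms}, where $\atoms = \mathbb{Q}$ and $G$ consists of the order-preserving bijections.
The only line of our proof that can break is~\eqref{eq:cycle}, and this suggests a counterexample.

\begin{example}
\label{ex:ordered}
Over the ordered atoms, take $\Sigma = \mathbb{Q}$ and the language of two-letter words
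\[ \lang \coloneqq \{ ab \mid b < a \} . \]
Its derivatives are $\lang$, $\{\epsilon\}$, $\emptyset$ and the rays $a^{-1}\lang = \{ b \mid b < a \}$.
They form four orbits and are the states of a deterministic residual automaton for $\lang$.
Since $\mathbb{Q}$ is dense, each ray is the union of the strictly smaller rays.
So no join-irreducible derivative contains a one-letter word, and condition~(3) of Theorem~\ref{thm:main} fails.
Here each single ray is redundant, but the orbit of all rays cannot be deleted.
\end{example}

\begin{definition}
The group $G$ has the \emph{antichain property} if $\pi x < x$ never holds, where $\pi \in G$ and $x$ is an element of a nominal set with an equivariant strict partial order $<$.
It is \emph{oligomorphic} if $\atoms^k$ is orbit-finite for every $k$.
\end{definition}

\begin{theorem}
\label{thm:symmetries}
Conditions (1) and (2) of Theorem~\ref{thm:main} are equivalent for every $G$.
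If $G$ has the antichain property, then all three conditions are equivalent.
If $G$ is oligomorphic and lacks the antichain property, then some equivariant language over a single-orbit alphabet satisfies (1) and (2) but not (3).
\end{theorem}

\begin{proof}
Remark~\ref{rem:supports}, the implication $(1 \Rightarrow 2)$ and the construction of an automaton from an orbit-finite generating set use no property of the group.
The antichain property, applied to $(\Der(\lang), \subsetneq)$, takes the place of~\eqref{eq:cycle}.
This proves the first two claims.

For the last claim, suppose $\pi x < x$ and let $\Sigma \coloneqq \orb(x)$.
If $t \in \atoms^k$ lists a support of $x$, then $\sigma t \mapsto \sigma x$ (for $\sigma \in G$) is a well-defined surjection $\orb(t) \to \Sigma$ that commutes with the action.
As $\orb(t) \times \orb(t) \subseteq \atoms^{2k}$ is orbit-finite, so is $\Sigma \times \Sigma$.

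For $n \geq 1$, let $<^n$ be the $n$-fold composite of the relation $<$ on $\Sigma$.
These relations are equivariant, they decrease with $n$ by transitivity, and they are non-empty because $\pi^n x <^n x$.
Since $\Sigma \times \Sigma$ is orbit-finite, they are eventually equal to a single relation $\prec$.
It is non-empty and irreflexive, and ${<^n} = {<^{2n}}$ for large $n$ gives
\begin{equation}
\label{eq:dense}
b \prec a \iff b \prec c \prec a \text{ for some } c \in \Sigma .
\end{equation}

Now take $\lang \coloneqq \{ ab \mid b \prec a \}$.
Its derivatives are $\lang$, $\{\epsilon\}$, $\emptyset$ and the sets $a^{-1}\lang = \{ b \mid b \prec a \}$ for $a \in \Sigma$.
They form four orbits, so (2) holds with $J = \Der(\lang)$.
By~\eqref{eq:dense} we have $a^{-1}\lang = \bigcup_{c \prec a} c^{-1}\lang$, and each term $c^{-1}\lang$ is strictly smaller than $a^{-1}\lang$ because it omits $c$.
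So no join-irreducible derivative contains a one-letter word.
Some derivative does, hence (3) fails.
\end{proof}

\begin{example}
Theorem~\ref{thm:main} holds when $G$ is the automorphism group of the countable random graph.
We use Hrushovski's theorem~\cite{Hru92}: every finite graph $H$ is an induced subgraph of a finite graph $Z$ such that each isomorphism between induced subgraphs of $H$ extends to an automorphism of $Z$.

Suppose $\pi x < x$, let $A$ be a finite support of $x$, and let $H$ be the graph induced on $A \cup \pi A$.
The random graph is universal and homogeneous, so we may take $Z \supseteq H$ inside it, and find $\sigma \in G$ that maps $Z$ onto itself and agrees with $\pi$ on $A$.
Then $\sigma x = \pi x$, and some $\sigma^k$ with $k \geq 1$ fixes $Z$ pointwise.
This gives the contradiction $x = \sigma^k x < \cdots < \sigma x < x$.
\end{example}

\section{Discussion}

\subsection{Conclusion}

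The states of the canonical residual automaton can be found by starting from any orbit-finite generating set of derivatives and discarding orbits for as long as possible.
Proving this requires no order on orbits, no refinement of orbits by fixed atoms, and no comparison of join-irreducibles in different posets.
It requires only that a language cannot strictly contain a renaming of itself.
For the ordered atoms this is false, and so is the theorem, although the characterisation by orbit-finite generating sets remains valid.
We have not revisited the separate results of~\cite{MS22} on non-guessing automata, decidability and learning.

\subsection{Related Work}

\paragraph*{Residual Nominal Automata}
The canonical automaton was defined for languages with orbit-finitely many derivatives by Moerman et al.~\cite[Section~5.1]{MSSKS17}.
The general theorem is due to Moerman and Sammartino~\cite{MS22}, and theirs is the only earlier proof of it that we know.
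Frank et al.~\cite{FMRU25} use its third condition to establish non-residuality in their study of automata with name allocation.

\paragraph*{Lattices and Generators}
The proof in~\cite{MS22} adapts the textbook argument that join-irreducibles generate a lattice with the descending chain condition~\cite[Chapter~2]{DP02}.
Ours is closer to the generator reduction of van Heerdt et al.~\cite[Section~4]{HMSS19}, which builds on work of Arbib and Manes~\cite{AM75} and removes one element at a time from a finite generating set.
Example~\ref{ex:ordered} shows why removing a whole orbit needs an additional reason.
Zetzsche et al.~\cite{ZHSS21} give a categorical method for turning generators into automata, with the canonical residual nominal automaton as one instance.

\paragraph*{Model Theory}
Failure of the antichain property is a permutation-group counterpart of Shelah's strict order property~\cite{She90}.
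Passing to an idempotent power of a relation, as in the proof of Theorem~\ref{thm:symmetries}, is also a standard device.
We claim only their application to residual automata.

\end{document}
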